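\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Ramsey-hardness of RIP matrices by expanding two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gamarnik showed that an $n\times p$ matrix with the Restricted Isometry Property (RIP) at sparsity $s\ge 2\sqrt n+1$ gives a three-coloring of the complete graph on $p$ nodes whose monochromatic cliques have sizes at most $2n$, $2\sqrt n+1$ and $2\sqrt n+1$. His proof relies on a spectral bound for nearly orthogonal vectors.

We prove the theorem for the same coloring by expanding two squared norms. The proof needs no auxiliary proposition, and it uses neither rank, nor eigenvalues, nor the Cauchy--Schwarz inequality. It also lowers $2n$ to $4n/3$.
\end{abstract}

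\section{Background}
Let $s\le p$ be a positive integer and let $\delta\in(0,1)$. A matrix $\Phi\in\R^{n\times p}$ with unit columns has the $(s,\delta)$ Restricted Isometry Property (RIP) if
\[
\bigl|\,\|\Phi x\|_2^2-\|x\|_2^2\,\bigr|\le\delta\|x\|_2^2
\]
whenever $x\in\R^p$ has at most $s$ non-zero entries. This is a standard hypothesis for sparse recovery. For fixed $\delta$, random matrices satisfy it once $n$ exceeds a suitable constant times $s\log p$~\cite{FR}.

Explicit constructions lag far behind. Estimates based on the largest inner product between two columns stop at $s=O(\sqrt n)$, see~\cite{BFMW}. Bourgain et al.~\cite{BDFKK} were the first to pass this barrier, and K\"ummerle and Mixon~\cite{KM} recently reached $s=n^{2/3-o(1)}$. In both works $p$ is polynomial in $n$.

Gamarnik~\cite{Gam} related the regime $n=\log^{O(1)}p$ to Ramsey theory. Call a $q$-coloring of the edges of a complete graph $R(m_1,\ldots,m_q)$ Ramsey if, for each $r$, no clique of color $r$ has more than $m_r$ nodes. On $p$ nodes, random colorings achieve $m_r=O(\log p)$~\cite{Erd}, while Li's explicit two-colorings~\cite{Li} achieve $\log^c p$ for some constant $c$. Gamarnik proved that thresholding the inner products of the columns of an RIP matrix with $s\ge2\sqrt n+1$ gives an $R(2n,2\sqrt n+1,2\sqrt n+1)$ Ramsey coloring.

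His is the only proof of this theorem that we know of. Its main step is a proposition on nearly orthogonal vectors, taken from Tao~\cite{Tao}. One bounds the rank of a Gram matrix $U$, deduces that $-1$ is an eigenvalue of $U-I$ of high multiplicity, and computes the trace of $(U-I)^2$ both from the real spectrum and from the entries.

In this note all of that is replaced by the fact that a squared norm is non-negative. Every color is then handled by the identity
\begin{equation}\label{eq:square}
\Bigl\|\sum_{i\in C}v_i\Bigr\|_2^2=\sum_{i,j\in C}\langle v_i,v_j\rangle ,
\end{equation}
with $v_i$ equal either to a column $u_i$ of $\Phi$ or to the matrix $u_iu_i^T-I/n$.

The original proof is already short, and the gain lies in the steps and tools removed. The ingredients themselves are not new. The matrices $u_iu_i^T-I/n$ come from Conway, Hardin and Sloane~\cite{CHS}, and summing vectors with negative inner products is the standard proof of Rankin's bound~\cite{Ran}. The two together are a known route to Welch's bound~\cite{Wel}, see~\cite{FJMW}, and \eqref{eq:white} below is that route reduced to one line. For the other two colors we keep Gamarnik's test vector, the indicator of the clique, which has a precedent in the work on Paley graphs~\cite{BFMW,BMM}.

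\section{Construction}
Let $\Phi\in\R^{n\times p}$ have unit columns $u_1,\ldots,u_p$ and satisfy the $(s,\delta)$-RIP, where $\delta\in(0,1)$ and $s\ge2\sqrt n+1$. Write
\[
g_{ij}=\langle u_i,u_j\rangle,\qquad t=\frac1{2\sqrt n}.
\]
As in~\cite{Gam}, let $\G$ be the complete graph on $\{1,\ldots,p\}$ in which the edge $\{i,j\}$ is white when $|g_{ij}|\le t$, blue when $g_{ij}>t$, and red when $g_{ij}<-t$.

\begin{theorem}\label{thm:main}
The graph $\G$ is $R(4n/3,\,2\delta\sqrt n+1,\,2\delta\sqrt n+1)$ Ramsey. In particular, it is $R(2n,\,2\sqrt n+1,\,2\sqrt n+1)$ Ramsey.
\end{theorem}

\begin{proof}
Let $C$ be a monochromatic clique with $m\ge1$ nodes.

Suppose $C$ is white. Viewing $n\times n$ matrices as vectors in $\R^{n^2}$, we have $\langle u_iu_i^T,u_ju_j^T\rangle=g_{ij}^2$, $\langle u_iu_i^T,I\rangle=1$ and $\langle I,I\rangle=n$. Since $g_{ii}=1$, and $g_{ij}^2\le1/(4n)$ for distinct $i,j\in C$,
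\begin{equation}\label{eq:white}
0\le\Bigl\|\sum_{i\in C}\Bigl(u_iu_i^T-\frac In\Bigr)\Bigr\|_2^2
=\sum_{i,j\in C}\Bigl(g_{ij}^2-\frac1n\Bigr)
<m+\frac{m^2}{4n}-\frac{m^2}{n}.
\end{equation}
Hence $m<4n/3$.

Suppose $C$ is blue or red, so that the $g_{ij}$ on its edges share a sign. If $m\le s$, the RIP applied to the indicator vector of $C$ gives
\begin{equation}\label{eq:bluered}
\frac{m(m-1)}{2\sqrt n}\le\Bigl|\sum_{i\ne j\in C}g_{ij}\Bigr|
=\biggl|\,\Bigl\|\sum_{i\in C}u_i\Bigr\|_2^2-m\,\biggr|\le\delta m .
\end{equation}
Hence $m\le2\delta\sqrt n+1<s$. So no blue or red clique has exactly $s$ nodes, and therefore none has more.
\end{proof}

Now take $n=\lceil K\log^2p\rceil$ and $s=\lceil2\sqrt n\rceil+1$, where $K=K(\delta)$ is a large constant. For large $p$, random matrices satisfy the RIP with these parameters. By Theorem~\ref{thm:main}, an explicit matrix with the same parameters gives an explicit three-coloring on $p$ nodes whose monochromatic cliques have size $O(\log^2p)$. This is the hardness conclusion of~\cite{Gam}. The remarks that follow are not needed for it.

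The proof in~\cite{Gam} selects exactly $2\sqrt n+1$ nodes and leaves the rounding implicit. The proof above needs no rounding, only the usual convention that the sparsity $s$ is an integer. Without that convention even the original bounds fail. Take $n=p=7$, $s=2\sqrt7+1<7$, and columns with the positive definite Gram matrix $0.81I+0.19J$, where $J$ is the all-ones matrix. A unit vector $x$ with at most six non-zero entries satisfies $|\|\Phi x\|_2^2-1|=0.19\,|(\sum_ix_i)^2-1|\le0.95$. But $0.19>1/(2\sqrt7)$, so all seven nodes form a blue clique.

The same proof covers complex matrices, a case raised in~\cite{Gam}. Identify $\mathbb C^n$ with $\R^{2n}$ in the usual way, so that $g_{ij}=\operatorname{Re}\langle u_i,u_j\rangle$, and keep the same $s$ and $t$. Then \eqref{eq:bluered} is unchanged. In \eqref{eq:white} we subtract $I/(2n)$ in place of $I/n$, and the right side becomes $m-m^2/(4n)$. White cliques therefore have fewer than $4n$ nodes.

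It is noted in~\cite{Gam} that two colors suffice when $\Phi$ has non-negative entries. One more square gives a two-coloring for every real $\Phi$, with a weaker bound. The argument is the degree three case of the polynomial method for spherical codes~\cite{DGS,Lev}. Merge white and red into one color, and put
\[
f(g)=(g-t)(g+2t)^2=g^3+3t\Bigl(g^2-\frac1n\Bigr)+n^{-3/2}.
\]
Let $C$ be a clique of the merged color with $m\ge1$ nodes. On its edges $f(g_{ij})\le0$, and $f(1)=2-(1+t)(1-2t)^2\le2$. The sums of $g_{ij}^3$ and of $g_{ij}^2-1/n$ over $i,j\in C$ are non-negative, by \eqref{eq:square} with $v_i=u_i\otimes u_i\otimes u_i$ and with $v_i=u_iu_i^T-I/n$. Hence
\[
m^2n^{-3/2}\le\sum_{i,j\in C}f(g_{ij})\le2m ,
\]
and the two-coloring is $R(2n^{3/2},\,2\delta\sqrt n+1)$ Ramsey. For $n=O(\log^2p)$ its monochromatic cliques have size $O(\log^3p)$. We do not know whether some other two-coloring read off from $\Phi$ always achieves $O(\log^2p)$.

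\end{document}
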